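\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csum}{\operatornamewithlimits{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One target realizes all finite mapping degree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costoya, Mu\~noz and Viruel that every finite set of integers containing $0$ is the set of degrees of maps between two oriented closed connected $3$-manifolds. The proof also shows that a single target, the connected sum of two circle bundles over the surface of genus $2$, serves for all such sets.
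\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the mapping degree set
$$D(M,N)=\{\deg(f)\,|\, f\colon M\to N\}\subset\Z$$
of two oriented closed connected manifolds of equal dimension. Constant maps show that it contains $0$. C.\ Neofytidis, S.\ Wang and Z.\ Wang proved that not every set of integers containing $0$ has this form \cite[Theorem 1.3]{NWW}, and they asked:

\begin{question}[{\cite[Problem 1.4]{NWW}}]\label{question}
Is every finite subset of $\Z$ that contains $0$ a mapping degree set?
\end{question}

C.\ Costoya, V.\ Mu\~noz and A.\ Viruel showed that the answer is yes, already in dimension $3$ \cite[Theorem A]{CMV}. Their result has been carried over to all higher dimensions in \cite{NSTWW1,NSTWW2}, and families of infinite sets are realized in \cite{CMVV}. We give a simpler proof of the $3$-dimensional theorem, in a stronger form where the target does not depend on the set.

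\begin{thmx}\label{thm:main}
Let $K$ and $P$ be the oriented circle bundles over the closed oriented surface of genus $2$ with Euler numbers $3$ and $2$ respectively, and let $N=K\#P$. For every finite set $A$ of integers containing $0$, there is an oriented closed connected $3$-manifold $M$ such that $D(M,N)=A$.
\end{thmx}

The proof in \cite{CMV}, which is also the one presented in the recent survey \cite[Section 3.3]{Neo}, writes $A$ as an intersection of $|A|$ sets of subset sums. Each of them gets its own summand in the target, and the summands are made independent by a choice of primes. The maps come from a general gluing result \cite[Lemma 3.5]{CMV}, proved by transversality and by adding and collapsing handles. Our argument needs neither the primes nor that result. It has two steps:

\begin{itemize}
\item \emph{A single set of subset sums:} For large $L$, the only small subset sums of the numbers $L$ and $a-L$, $a\in A$, are the elements of $A$ (Proposition \ref{prop:arith}). The summand $K$ forces a degree to be such a sum, and the summand $P$ forces it to be small.

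\smallskip

\item \emph{Folding two coverings:} A map of degree $a$ is obtained by gluing together two coverings of a punctured copy of $K$, of degrees $L$ and $a-L$, and capping the $|a|$ boundary spheres that are left (Lemma \ref{lem:fold}).
\end{itemize}

Several ideas come from earlier work. The use of circle bundles, and Lemma \ref{lem:sums}, are taken from \cite{NWW}, where $\{0,1,d\}$ is realized by means of coverings of a target with two summands \cite[Theorem 4.4]{NWW}. Lemma \ref{lem:bundles} is a variant of \cite[Lemma 3.4]{NWW}; see \cite[Theorem 1.2, Corollary 4.1]{NSTWW2} for a general version. Intersecting sets of subset sums, offsetting one large term by terms of the opposite sign, and joining boundary spheres at the cost of summands $S^1\times S^2$ all appear in \cite{CMV}. What is new here is the sequence in Proposition \ref{prop:arith} and the pair $K,P$, which together allow a fixed target and explicit maps.

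All the lemmas are proved below. Apart from textbook topology, the proof uses only Kneser's inequality for maps of surfaces. We do not treat the rational and simply connected versions of Question \ref{question}, which are also solved in \cite{CMV}.

\begin{remark}
Manifolds are smooth and oriented. We write $\overline{X}$ for $X$ with the opposite orientation, so that $D(\overline X,Y)=-D(X,Y)$. For a $3$-manifold $X$ and $n\geq 0$, we write $nX$ for the connected sum of $n$ copies of $X$, with $0X=S^3$, and we set $(-n)X=n\overline{X}$.
\end{remark}

\section{Some subset sums}\label{sec:arith}

In this section we cut out a finite set from one set of subset sums by an interval. Sums of subsets of $\Z$ are taken elementwise.

\begin{proposition}\label{prop:arith}
Let $c\geq 0$ be an integer, let $A\subset[-c,c]$ be a set of integers containing $0$, and put $L=3c+1$. Then
$$A=\Big(\{0,L\}+\sum_{a\in A}\{0,a-L\}\Big)\cap[-c,c].$$
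\end{proposition}

\begin{proof}
Every $a\in A$ equals $L+(a-L)$. Conversely, let $d\in[-c,c]$ be a sum of some of the terms $L$ and $a-L$, and note that $a-L\leq-(2c+1)$ for all $a\in A$. If $L$ is not used, then no term is used, and $d=0$. If $L$ is used, then at least one other term is used because $L>c$, and at most one because $L-2(2c+1)<-c$. So $d=L+(a-L)=a$ for some $a\in A$.
\end{proof}

\section{Circle bundles over surfaces: folding of coverings}\label{sec:bundles}

In this section we prove Theorem \ref{thm:main}. We begin with two standard facts on connected sums, cf.\ \cite[Lemmas 3.5 and 4.3]{NWW}.

\begin{lemma}\label{lem:sums}
Let $X_1,X_2,Y$ be closed connected $3$-manifolds.
\begin{enumerate}
\item There is a map $X_1\#X_2\to X_1$ of degree $1$.
\item If $\pi_2(Y)=0$, then $D(X_1\#X_2,Y)\subset D(X_1,Y)+D(X_2,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), collapse the punctured copy of $X_2$ to a point. For (2), the restriction of $f\colon X_1\#X_2\to Y$ to the connecting sphere extends over a ball. Using this extension on both sides gives maps $f_i\colon X_i\to Y$. The two balls have opposite orientations, so $\deg(f)=\deg(f_1)+\deg(f_2)$.
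\end{proof}

Let $\Sigma_g$ be the closed surface of genus $g\geq2$. We denote by $E(g,e)$ the total space of the oriented circle bundle over $\Sigma_g$ with Euler number $e$, oriented by the base followed by the fiber. It is an aspherical $3$-manifold.

Kneser's inequality \cite{Kneser} (see \cite{Ryab} for a short proof) says that a map $u\colon\Sigma_g\to\Sigma_h$ with $g,h\geq 2$ satisfies $|\deg(u)|\,(h-1)\leq g-1$. We use it for $h=2$.

\begin{lemma}\label{lem:bundles}
If $f\colon E(g,e)\to E(2,e')$ has non-zero degree, then there are non-zero integers $k,m$ such that
$$\deg(f)=km,\qquad me=ke',\qquad |k|\leq g-1.$$
Moreover, $D\big(S^1\times S^2,E(2,e')\big)=\{0\}$.
\end{lemma}

\begin{proof}
Write $p\colon E\to\Sigma_g$ and $p'\colon E'\to\Sigma_2$ for the two bundles. Let $f$ be a map of non-zero degree from any closed connected $3$-manifold to $E'$. The image of $f_*$ has finite index in $\pi_1(E')$, since otherwise $f$ would lift to a non-compact covering space, whose third homology vanishes. So the image $G$ of $(p'f)_*$ has finite index in $\pi_1(\Sigma_2)$, and is the fundamental group of a closed hyperbolic surface. In particular $G$ is not cyclic, which proves the last assertion, and $G$ has trivial center.

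Now let the source be $E$. The class of the fiber is central in $\pi_1(E)$, so $(p'f)_*$ kills it and factors through $\pi_1(\Sigma_g)$. As $\Sigma_2$ is aspherical, $p'f\simeq up$ for some $u\colon\Sigma_g\to\Sigma_2$. By lifting the homotopy, we may assume that $p'f=up$. Let $k=\deg(u)$, and let $m$ be the degree of $f$ on the fibers. Kneser's inequality gives $|k|\leq g-1$.

Extend $f$ radially to a map $F\colon(W,E)\to(W',E')$ of the associated disc bundles. Their Thom classes satisfy $F^*\tau'=m\tau$, as one checks on a fiber. Restricting this equality to the zero section gives $ke'=me$. The orientation class of each disc bundle is the product of its Thom class and the orientation class of its base, so $\deg(f)=\deg(F)=km$. In particular $k,m\neq0$.
\end{proof}

Our building blocks are the following.

\begin{definition}\label{def:blocks}
Let $K=E(2,3)$ and $P=E(2,2)$. For an integer $b\neq0$, choose a connected $|b|$-sheeted covering $\Sigma_{|b|+1}\to\Sigma_2$, and orient its source so that it has degree $b$. The pullback of $K$ along this covering is
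$$K_b=E(|b|+1,3b),$$
and it comes with a $|b|$-sheeted covering $q_b\colon K_b\to K$ of degree $b$.
\end{definition}

\begin{corollary}\label{cor:blocks}
For every integer $b\neq 0$,
\begin{align*}
D(K_b,K)&=\{0,b\}, & D(K_b,P)&=\{0\},\\
D(P,K)&=\{0\}, & D(P,P)&=\{0,1\}.
\end{align*}
\end{corollary}

\begin{proof}
The degrees $b$ and $1$ are realized by $q_b$ and by the identity. Given a map of non-zero degree, take $k,m\neq 0$ as in Lemma \ref{lem:bundles}.
\begin{itemize}
\item For $K_b\to K$ we have $k=mb$ and $|k|\leq|b|$, so the degree is $m^2b=b$.
\item For $K_b\to P$ we have $2k=3mb$ and $|k|\leq|b|$, which is impossible.
\item For $P\to K$ we have $3k=2m$ and $|k|=1$, which is impossible.
\item For $P\to P$ we have $k=m$ and $|k|=1$, so the degree is $1$.\qedhere
\end{itemize}
\end{proof}

It remains to construct maps to $N=K\#P$.

\begin{lemma}\label{lem:fold}
Let $s,t$ be positive integers, and put $a=s-t$ and $r=\min(s,t)$. Then there is a map of degree $a$
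$$M_{s,t}:=K_s\#K_{-t}\#\,aP\,\#\,(r-1)(S^1\times S^2)\longrightarrow N.$$
\end{lemma}

\begin{proof}
Write $N=K^\circ\cup_S P^\circ$, where $K^\circ$ and $P^\circ$ are the complements of open balls and $S$ is their common boundary sphere. Orient $S$ as the boundary of $K^\circ$. The preimage $K_b^\circ=q_b^{-1}(K^\circ)$ is $K_b$ with $|b|$ open balls removed.

Take $K_s^\circ$, $K_{-t}^\circ$, and $|a|$ \emph{caps}, which are copies of $P^\circ$ if $a>0$ and of $\overline{P^\circ}$ if $a<0$. Map these pieces to $N$ by $q_s$, $q_{-t}$ and the inclusion. Every boundary sphere is mapped diffeomorphically onto $S$. Call it positive or negative according to whether its boundary orientation is preserved or reversed. The $s$ spheres of $K_s^\circ$ are positive, the $t$ spheres of $K_{-t}^\circ$ are negative, and the sphere of a cap has sign opposite to that of $a$.

Glue $r$ spheres of $K_s^\circ$ to $r$ spheres of $K_{-t}^\circ$. This leaves $|a|$ spheres, all with the sign of $a$, and we glue a cap to each. In every gluing we identify the points that have the same image in $S$. Since a positive sphere is always glued to a negative one, the result is an oriented closed connected manifold, and the maps on the pieces define a continuous map from it to $N$. An interior point of $K^\circ$ has $s$ preimages of local degree $1$ and $t$ of local degree $-1$, so the degree is $a$.

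Finally, the first of the $r$ gluings forms the connected sum of $K_s$ and $K_{-t}$. Each of the other $r-1$ joins two boundary spheres of a connected manifold, and so adds a summand $S^1\times S^2$. The caps add the summand $aP$. Hence the manifold is $M_{s,t}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Let $c=\max\{|a|\,|\,a\in A\}$ and $L=3c+1$, and define
$$M=K_L\,\#\,\Big(\csum_{a\in A}K_{a-L}\Big)\,\#\,cP\,\#\,c\overline{P}\,\#\,L(S^1\times S^2).$$

Let $a\in A$. Since $|a|\leq c<L$, the manifold $M_{L,L-a}$ of Lemma \ref{lem:fold} is defined and is a connected summand of $M$. By Lemma \ref{lem:sums}(1) and Lemma \ref{lem:fold}, there is a composite $M\to M_{L,L-a}\to N$ of degree $a$. Thus $A\subset D(M,N)$.

Conversely, $N$ maps with degree $1$ to both $K$ and $P$, so
$$D(M,N)\subset D(M,K)\cap D(M,P).$$
As $K$ and $P$ are aspherical, we may apply Lemma \ref{lem:sums}(2) repeatedly. The summands $S^1\times S^2$ contribute nothing by Lemma \ref{lem:bundles}, and Corollary \ref{cor:blocks} gives
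$$D(M,K)\subset\{0,L\}+\sum_{a\in A}\{0,a-L\},\qquad D(M,P)\subset[-c,c].$$
By Proposition \ref{prop:arith}, $D(M,N)\subset A$. \hfill$\square$

\begin{remark}
No other sets occur for this target. By the work of Brooks and Goldman on the Seifert volume \cite{BG}, if $E$ is a circle bundle with non-zero Euler number over a closed hyperbolic surface, then $D(M,E)$ is finite for every closed connected $3$-manifold $M$. Since $D(M,N)\subset D(M,K)$, the sets $D(M,N)$, as $M$ varies, are exactly the finite sets of integers containing $0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BG}
R.~Brooks and W.~Goldman.
\newblock Volumes in Seifert space.
\newblock {\em Duke Math. J.}, 51:529--545, 1984.

\bibitem{CMVV}
C.~Costoya, V.~Mu\~noz, B.~Valverde-Morales, and A.~Viruel.
\newblock Realizing additive monoids as mapping degree sets.
\newblock arXiv:2607.27993, 2026.

\bibitem{CMV}
C.~Costoya, V.~Mu\~noz, and A.~Viruel.
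\newblock Finite sets containing zero are mapping degree sets.
\newblock {\em Adv. Math.}, 457:109942, 2024.

\bibitem{Kneser}
H.~Kneser.
\newblock Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen.
\newblock {\em Math. Ann.}, 103:347--358, 1930.

\bibitem{Neo}
C.~Neofytidis.
\newblock A topological interpretation of numbers.
\newblock arXiv:2607.26926, 2026.

\bibitem{NSTWW1}
C.~Neofytidis, H.~Sun, Y.~Tian, S.~Wang, and Z.~Wang.
\newblock On the realisation problem for mapping degree sets.
\newblock arXiv:2303.11922, 2023.

\bibitem{NSTWW2}
C.~Neofytidis, H.~Sun, Y.~Tian, S.~Wang, and Z.~Wang.
\newblock Maps between circle bundles: fiber-preserving, finiteness and realization of mapping degree sets.
\newblock arXiv:2505.16285, 2025.

\bibitem{NWW}
C.~Neofytidis, S.~Wang, and Z.~Wang.
\newblock Realising sets of integers as mapping degree sets.
\newblock {\em Bull. Lond. Math. Soc.}, 55:1700--1717, 2023.

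\bibitem{Ryab}
A.~Ryabichev.
\newblock Short proof of the Kneser--Edmonds theorem on the degree of a map between closed surfaces.
\newblock arXiv:2401.01041, 2024.

\end{thebibliography}

\end{document}
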